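\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\bdry}{\partial}
\newcommand{\MN}{\mathrm{MN}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}

\title{Handle number can drop at any genus and by any amount.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The least handle number $\MN_j(K)$ of a genus $j$ Seifert surface for a non-fibered knot $K$ is a non-increasing function of $j$. We show that, up to an additive constant, every eventually constant non-increasing sequence of even integers arises this way from a hyperbolic knot of any prescribed genus. In particular, hyperbolic genus one knots attain every Morse-Novikov genus and every even value of $\MN_1-\MN\geq 0$. The constant cannot be left arbitrary, since we also show that a knot with Morse-Novikov number two has a minimal genus Seifert surface of handle number two.
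\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$ with exterior $X$. Cutting $X$ along a Seifert surface $F$ leaves a sutured manifold $M_F$ with two copies $F_\pm$ of $F$ in its boundary. The {\em handle number} $h(F)$ is the least number of $1$- and $2$-handles needed to build $M_F$ from $F_-\times I$; this is twice the count of Goda \cite{Goda}. Its minimum over all Seifert surfaces is the {\em Morse-Novikov number} $\MN(K)$. Following Baker and Manjarrez-Guti\'errez \cite{BMG}, we write $\MN_j(K)$ for the minimum over Seifert surfaces of genus $j$. The {\em Morse-Novikov genus} $g_\MN(K)$ is the least $j$ with $\MN_j(K)=\MN(K)$.

Baker showed that an incompressible Seifert surface realizes $\MN(K)$, and asked whether one of minimal genus does \cite{Baker}. The answer is no: \cite{BMG} gives twisted Whitehead doubles with $\MN_1=6$ and $\MN_2\leq 4$, hence genus one knots with $g_\MN\geq2$. Connected sums of these have large $g_\MN-g$ and large $\MN_g-\MN$, but they also have large genus $g$, and all of these knots are satellites. Circular decompositions of hyperbolic genus one knots have since been studied in \cite{EGMR}, with regard to circular width. We know of no earlier hyperbolic knot with $g_\MN>g$, nor of a genus one knot shown to have $g_\MN>2$.

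For a non-fibered knot, $\MN_j$ is non-increasing in $j$ \cite[Lemma 4.5]{BMG}. We prove that its successive differences satisfy no other restriction.

\begin{theorem}\label{thm:main}
Let $1\leq g\leq n$, and let $h_g\geq h_{g+1}\geq\dots\geq h_n=h_{n+1}=\cdots$ be even integers with
\[h_n\geq (h_g-h_n+2)(n+2).\]
Then there is a hyperbolic knot $K$ of genus $g$ with $\MN_j(K)=h_j$ for every $j\geq g$.
\end{theorem}

The displayed inequality can always be arranged by adding a constant to the sequence. Thus we obtain the following, which solves Problems 5.1 and 5.3 of \cite{BMG} already in genus one.

\begin{cor}\label{cor:main}
For all $n>g\geq1$ and $d\geq 1$ there is a hyperbolic knot $K$ with $g(K)=g$, $g_\MN(K)=n$ and $\MN_g(K)-\MN(K)=2d$. There is also a hyperbolic genus one knot for which $\MN_j$ takes exactly $n$ values.
\end{cor}

We do not claim that our lower bound on $h_n$ is optimal, but some bound is needed. The next theorem answers Problem 5.2 of \cite{BMG}.

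\begin{theorem}\label{thm:two}
An incompressible Seifert surface of handle number $2$ has minimal genus. Consequently, if $\MN(K)=2$ then $g_\MN(K)=g(K)$.
\end{theorem}

The knots of Theorem~\ref{thm:main} are band sums of a fibered link. Their handle numbers drop by the mechanism that makes tunnel number drop under connected sum, found by Morimoto \cite{Morimoto} and iterated by Kobayashi \cite{Kobayashi}. Lower bounds come from twisted homology, as in Goda and Pajitnov \cite{GP}. Here the coefficients live on the infinite cyclic cover and are not invariant under its deck group, which lets them distinguish Seifert surfaces. Hyperbolicity comes from distance arguments adapted from \cite{Hartshorn,BS,Hempel}.

\section{A band sum construction}\label{sec:construction}

Surfaces are orientable. Properly embedded disks count as incompressible, and spheres do not. We often use Waldhausen's theorem that an incompressible surface in $S\times I$ with boundary in $S\times\{1\}$ is parallel into $S\times\{1\}$ \cite[Proposition 3.1]{Waldhausen}.

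\subsection{The knot}
Fix the data of Theorem~\ref{thm:main}. Let $g+e_1<\dots<g+e_r$ be the indices $j$ with $h_j<h_{j-1}$, where possibly $r=0$. Put $e_0=0$ and
\[k_s=\tfrac12(h_{g+e_s-1}-h_{g+e_s}),\qquad d_s=k_{s+1}+\dots+k_r,\qquad k=d_0,\qquad m=\tfrac12h_n-k-1.\]
Then $h_{g+e_s}=2(m+k+1+d_s)$, and the hypothesis on $h_n$ gives $m>e_r+kn+k$.

Let $L=L_1\cup L_2$ be a Hopf link with a fibered knot of genus $g-1$ summed into $L_2$. Its fiber is $A=A_0\natural A'$, where $A_0$ is a Hopf band whose core has self-linking $+1$. Choose disjoint annuli $B_1,\dots,B_k\subset A_0$ parallel to this core. The exterior of $A$ is a product, which we write as
\[\widehat E=(A\times[0,r+1])\cup T_1\cup\dots\cup T_k,\qquad T_i=B_i\times[r+1,r+2].\]
Its boundary consists of the {\em bottom} $A\times\{0\}$, the {\em sides} $\bdry A\times[0,r+1]$, and the {\em top}, a copy of $A$ that runs over the solid tori $T_i$.

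Let $\tau\subset\widehat E$ be a framed arc whose ends $p_1,p_2$ lie in the top, next to $L_1$ and $L_2$. Extend $\tau$ to $L$ by two short arcs and attach a band to $A$ along it, respecting orientations. This gives a genus $g$ Seifert surface $F$ for a knot $K$. We identify $M_F$ with the exterior $E$ of $\tau$ in $\widehat E$. Then $F_-$ consists of the bottom, the sides, and a band along the tube around $\tau$. The surface $F_+$ consists of a second such band and the top, less thin collars of its boundary containing $p_1$ and $p_2$. Let $y$ be a meridian of $\tau$. Let $\alpha\subset F_+$ be a core of $A_0$ in the top that misses the $T_i$ and separates $p_1$ from $p_2$.

The {\em walls} of $E$ are the surfaces $P_s=E\cap(A\times\{s\})$ for $1\leq s\leq r$ and the surfaces $E\cap(B_i\times\{r+1\})$. They cut $E$ into {\em chambers}: the {\em slabs} $Y_s=E\cap(A\times[s-1,s])$ for $1\leq s\leq r+1$, and the {\em domes} $E\cap T_i$. Let $W_s$ be the part of $E$ above $A\times\{s\}$, so that $W_0=E$.

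We view each chamber as the exterior of some arcs in a manifold with a height function.
\begin{itemize}
\item For $Y_{r+1}$, height is the interval coordinate.
\item For a dome, height increases radially from $\bdry T_i$ to the core of $T_i$.
\item For $s\leq r$, cap off $L_1$ with a disk to get a surface $\widehat A$. Regard $A\times[s-1,s]$ as the exterior of an arc $\sigma_s\subset\widehat A\times[s-1,s]$ that is isotopic to a vertical arc but is positioned with $k_s$ maxima and $k_s$ minima. Height is the interval coordinate of $\widehat A\times[s-1,s]$.
\end{itemize}
The {\em floor} of a chamber is its lowest level surface. Thus the floor of a dome is its wall together with an annulus of the top.

The infinite cyclic cover $\widetilde X$ is a union of copies $E^i$ of $E$, with $F_+\subset E^i$ glued to $F_-\subset E^{i+1}$. Consider three conditions on $\tau$.
\begin{enumerate}
\item[(A)] The arc $\tau$ meets $A\times\{s\}$ in $2e_s$ points for $1\le s\le r$, and each $B_i\times\{r+1\}$ in $2n$ points. It has $m+1$ minima in all.
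\item[(B)] In each chamber, every connected incompressible surface with $\chi\geq-2n$ is boundary parallel.
\item[(C)] There is a local system $\calL$ of one-dimensional vector spaces on $\widetilde X$ such that, with coefficients in $\calL$,
\begin{equation}\label{eq:global}
\dim H_2(E^0\cup\dots\cup E^{2w})\geq w(2m+2k+1)\quad\text{for all } w\geq 1.
\end{equation}
Moreover, in $E^0$ the curve $y$ has non-trivial monodromy, and
\begin{align}
\dim H_2(W_s,\alpha)&\geq m+k+1+d_s-e_s &&(0\leq s\leq r),\label{eq:loc1}\\
\dim H_2(W_s,P_s\cup\alpha)&\geq m+k+1+d_s &&(1\leq s\leq r).\label{eq:loc2}
\end{align}
\end{enumerate}

\begin{theorem}\label{thm:conditional}
Suppose that $\tau$ satisfies {\rm (A)}, {\rm (B)} and {\rm (C)}. Then:
\begin{enumerate}
\item for $0\leq s\leq r$, the knot $K$ has a Seifert surface $F_s$ of genus $g+e_s$ with $h(F_s)\leq h_{g+e_s}$;
\item every Seifert surface $G$ for $K$ has $h(G)\geq h_n$;
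\item $K$ is hyperbolic of genus $g$;
\item every incompressible Seifert surface $G$ of genus $j\leq n$ has $h(G)\geq h_j$.
\end{enumerate}
\end{theorem}

The rest of this section proves these four statements in order.

\subsection{Counting handles}
For a $3$-manifold $M$ and a surface $R\subset\bdry M$, let $c(M,R)$ be the least number of $1$-handles in a handle decomposition of $M$ that starts from a collar of $R$ and has no $0$-handles. In $M_G$ any $3$-handles can be cancelled against $2$-handles, after which the $1$- and $2$-handles are equal in number. So for any one-dimensional local system,
\begin{equation}\label{eq:basic}
\tfrac12h(G)=c(M_G,G_\pm)\geq\dim H_2(M_G,G_\pm).
\end{equation}
We use three rules.
\begin{enumerate}
\item[(c1)] If $M$ is $M_1$ and $M_2$ glued along $P$, then $c(M,R)\leq c(M_1,R\cap M_1)+c(M_2,(R\cap M_2)\cup P)$.
\item[(c2)] Adding a band to $R$ does not increase $c$, as it costs only a $2$-handle. Deleting an annulus from $R$ increases $c$ by at most one, as a $1$-handle and a $2$-handle restore its collar.
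\item[(c3)] For a chamber $Y$ with floor $R$, the number $c(Y,R)$ is at most the number of minima of the arcs drilled from $Y$. For $Y=Y_s$ with $s\leq r$, this still holds if $R$ also includes the sides, less an annulus around each maximum of $\sigma_s$.
\end{enumerate}
To see (c3), move all minima below all maxima. A punctured level surface $\Sigma$ between them, the {\em bridge surface}, splits $Y$ into compression bodies $Y^-$ and $Y^+$. Each is built from $\Sigma\times I$ with $2$- and $3$-handles. Dually, $Y^-$ is built from a collar of the floor with one $1$-handle for each minimum. This is so whether or not collars of the tubes around some of the minima are included from the start.

\begin{proof}[Proof of Theorem~\ref{thm:conditional}(1)]
Let $E^\circ\subset E$ be the exterior of a fatter neighborhood of $\tau$, and take the chambers in $E^\circ$. The union $Z=Y_1\cup\dots\cup Y_s$ meets $\bdry E$ in a copy of $A$ in $F_-$. Its frontier $R$ is $P_s$ with $e_s$ tubes attached. Pushing $F$ across $Z$ gives a Seifert surface $F_s$ of genus $g+e_s$. (For $s=0$, let $F_0=F$ and let $R$ be the bottom.)

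We obtain $M_{F_s}$ by cutting $Z$ off $E$ and regluing it to the top. The surface $(F_s)_-$ is $R$ together with collars and a band. By (c2) it suffices to bound $c(M_{F_s},R)$.

The arcs $\sigma_1,\dots,\sigma_s$ have $k-d_s$ maxima. The annuli around these maxima are parallel to $L_1$, and so are the annuli in which the domes meet the top. We may therefore isotope the gluing so that the former coincide with the annuli of $k-d_s$ of the domes. Call these domes {\em late}. Now assemble $M_{F_s}$ in this order:
\begin{enumerate}
\item[(i)] the slabs $Y_{s+1},\dots,Y_{r+1}$, each along its floor;
\item[(ii)] the $d_s$ domes that are not late, each along its floor less an annulus;
\item[(iii)] the slabs $Y_1,\dots,Y_s$, each along its floor and its sides less the annuli around the maxima;
\item[(iv)] the late domes, each along its entire floor;
\item[(v)] the collar $E\setminus E^\circ$, which needs no handles.
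\end{enumerate}
By (c1)--(c3) we use one $1$-handle for each minimum of $\tau$, one for each minimum of the $\sigma_t$, and $d_s$ more in step (ii). The total is $m+1+k+d_s=\frac12h_{g+e_s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conditional}(2)]
Put $X_w=E^0\cup\dots\cup E^{2w}$. Both components of $\widetilde X\setminus X_w$ are non-compact, so $H_2(X_w)$ injects into $H_2(\widetilde X)$. There is a constant $b$, depending only on $G$, such that $X_w$ lies in a union $X'$ of $2w+b$ consecutive lifts of $M_G$. Let $G'$ be the lowest lift of $G$ in $X'$. Then $H_2(X_w)$ injects into $H_2(X')$ and hence into $H_2(X',G')$. Counting $2$-handles and using \eqref{eq:global},
\[w(2m+2k+1)\leq(2w+b)\,h(G)/2\]
for all $w$. So the integer $h(G)/2$ exceeds $m+k$, and $h(G)\geq h_n$.
\end{proof}

\subsection{Surfaces of small genus}
Each chamber lies in $S^3$ and has connected boundary, so it is irreducible. By (B) its boundary is incompressible. The boundary curves of a wall are essential in the boundaries of the adjacent chambers. Hence the walls and chambers are $\pi_1$-injective in $E$.

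\begin{lemma}\label{lem:walls}
Let $Q\subset E$ be an incompressible surface whose components have $\chi\geq-2n$. After a proper isotopy, the part of $Q$ outside a collar of $\bdry E$ consists of parallel copies of walls.
\end{lemma}

\begin{proof}
Remove the trivial circles in which $Q$ meets the walls. Each piece of $Q$ in a chamber is then a $\pi_1$-injective subsurface of $Q$, so it is incompressible and has $\chi\geq-2n$. By (B) the pieces can be pushed into collars of the boundaries of the chambers. Now $Q$ lies in the union of a collar of $\bdry E$ and products $P\times I$, one for each wall $P$, attached to the collar along $\bdry P\times I$.

Remove the trivial circles of $Q\cap(\bdry P\times I)$. By Waldhausen's theorem, $Q\cap(P\times I)$ then consists of copies of $P$ and annuli parallel into $\bdry P\times I$. Push these annuli into the collar.
\end{proof}

A connected surface that contains a copy of a wall $P$ has $\chi\leq\chi(P)$. By (A),
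\begin{equation}\label{eq:walls}
\chi(P_s)=2-2g-2e_s,\qquad\text{and the wall of a dome has }\chi=-2n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:conditional}(3)]
By Lemma~\ref{lem:walls} and \eqref{eq:walls}, every incompressible disk, annulus or torus in $E$ can be isotoped into a collar of $\bdry E$, and so is boundary parallel. In particular $\bdry E$ and $F$ are incompressible, and $E$ contains no incompressible torus.

Let $T\subset X$ be an incompressible torus meeting $F$ minimally. It meets $E$ in boundary parallel annuli. By minimality none is parallel into $F_+$ or $F_-$, so each is parallel to an annular neighborhood of the suture. Hence $T$ is isotopic into a collar of $\bdry X$, and $X$ is atoroidal. By (2) the knot $K$ is not fibered, so it is not a torus knot. Thus $K$ is hyperbolic \cite{Thurston}.

From now on regard $E$ as the complement in $X$ of a regular neighborhood $O$ of $F\cup\bdry X$. Then $\bdry E$ is incompressible in $X$. Let $G$ be an incompressible Seifert surface of genus $j\leq n$. Make $G\cap\bdry E$ essential, apply Lemma~\ref{lem:walls} to $G\cap E$, and absorb the collar into $O$. By \eqref{eq:walls} we have arranged that
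\begin{equation}\label{eq:position}
G\cap E\text{ consists of parallel copies of walls }P_s\text{ with }g+e_s\leq j.
\end{equation}
If $j<g$, then $G\subset O$ lies in a regular neighborhood of $F$ in $S^3$. Retracting onto $F$ gives a degree one map $(G,\bdry G)\to(F,\bdry F)$, which is impossible. So $g(K)=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conditional}(4)]
Position $G$ as in \eqref{eq:position}. Let $s$ be the largest index of a wall that occurs, with $s=0$ if none does. Since $h_{g+e_s}\geq h_j$, it suffices to show $\frac12h(G)\geq m+k+1+d_s$. Let $W\cong W_s$ be the uppermost component of $E$ cut along $G$. Lift $M_G$ to $\widetilde X$ so that $W\subset E^0$, and take coefficients in $\calL$.

There is an annulus in $O$ that starts at $\alpha$, crosses $F$ once, and then follows $\bdry E$ along the side until it ends at $L_1\times\{r+\frac12\}$. Both its boundary curves lie in $\bdry W$. Remove its trivial circles of intersection with $G$, by an isotopy that fixes $E$. A spanning arc of the annulus closes up in $W$ to a meridian class of $K$, so some circle of intersection remains. We obtain an annulus $\Omega\subset M_G$ from $\alpha$ to one of the surfaces $G_\pm$, meeting $E$ only in $\alpha$. Call that surface $R$ and the other one $R'$. By \eqref{eq:basic} it suffices to bound $\dim H_2(M_G,R)$ from below.

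Let $N\subset M_G$ be a collar of $R$, or more generally a submanifold containing such a collar, with $M_G\setminus N$ connected. Suppose that $W\cup\Omega$ meets $N$ only in the collar, and put $\mathcal Z=N\cup\Omega\cup W$. Every component of $M_G\setminus\mathcal Z$ is adjacent to a component of $\bdry W\setminus(G\cup\alpha)$. Each of the latter contains a copy of $y$, which has non-trivial monodromy. Therefore $H_3(M_G,\mathcal Z)=0$, and
\begin{equation}\label{eq:inject}
H_2(\mathcal Z,R)\to H_2(M_G,R)\text{ is injective.}
\end{equation}

First take $N$ to be a collar of $R$. If $s=0$, then $H_2(\mathcal Z,R)=H_2(W,\alpha)$ and we are done by \eqref{eq:loc1}. If $s\geq1$ and the face $P_s$ of $W$ lies in $R$, then $H_2(\mathcal Z,R)=H_2(W,P_s\cup\alpha)$ and we are done by \eqref{eq:loc2}.

Suppose instead that this face lies in $R'$. List the other components of $E$ cut along $G$ in descending order as $\Pi_1,\Pi_2,\dots$. The upper face of $\Pi_1$ lies in $R$. Let $\Pi_q$ be the first one that either is lowest or has its lower face in $R$. Then $\Pi_1,\dots,\Pi_q$ all have their upper faces in $R$.

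Write $P_0$ for the bottom. If $\Pi_i$ lies between copies of $P_a$ and $P_b$ with $a\le b$, then the rest of its boundary consists of annuli, so
\[\chi(\Pi_i,P_b)=\tfrac12\big(\chi(P_a)-\chi(P_b)\big)=e_b-e_a.\]
If its lower face is also in $R$, then $\chi(\Pi_i,\Pi_i\cap R)$ is larger by $-\chi(P_a)\geq e_a$. Shrink $\Pi_1,\dots,\Pi_q$ slightly away from $R'$, and let $N_0$ be their union with a collar of $R$. The sum telescopes to give $\chi(N_0,R)\geq e_s$.

Form $N$ by adding to $N_0$ every complementary component $V$ that misses $R'$. The boundary of such a $V$ is made of subsurfaces of $G$ and $\bdry E$ bounded by essential curves, so it includes no sphere. Hence $\chi(V,\bdry V)=-\chi(V)\geq0$. It follows that $\dim H_2(N,R)\geq\chi(N,R)\geq e_s$. As $W$ meets $R'$, the set $W\cup\Omega$ meets $N$ only in the collar, and
\[H_2(\mathcal Z,R)=H_2(N,R)\oplus H_2(W,\alpha).\]
Now \eqref{eq:loc1} and \eqref{eq:inject} give the required bound.
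\end{proof}

\section{Suitable arcs exist.}\label{sec:exist}

\begin{theorem}\label{thm:exist}
There is a framed arc $\tau$ satisfying {\rm (A)}, {\rm (B)} and {\rm (C)}.
\end{theorem}

We begin with an explicit arc satisfying (A), braid it to obtain (C), and braid it again to obtain (B). Let $\F$ be the field with four elements and let $\omega$ generate $\F^*$. A $\Z/3$-valued cohomology class $\xi$ defines a local system over $\F$ with monodromy $\omega^\xi$. Since $\omega^2+\omega+1=0$, we have the following standard fact.
\begin{enumerate}
\item[($*$)] If a knot has Alexander polynomial $t^2+t+1$ modulo $2$, and $\xi$ is non-zero on its meridian, then the twisted $H_2$ of its exterior is non-zero.
\end{enumerate}

\subsection{A first arc}
Put the trefoil in $2$-bridge position. The exterior of one lower bridge in the lower ball is a product, which we identify with $A_0\times[r,r+1]$. The other lower bridge is an arc $\tau_0$ with a single minimum. The disk separating the upper bridges is bounded by a core of $A_0\times\{r+1\}$, and this core separates the ends of $\tau_0$. Choose the identification so that this curve is $\alpha$ and the ends are $p_1,p_2$.

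Attaching a $2$-handle along $\alpha$ turns the exterior of $\tau_0$ in $A_0\times[r,r+1]$ into the trefoil exterior. The exterior of $\tau_0$ is a handlebody, so its twisted $H_2$ vanishes. By ($*$), we conclude:
\begin{enumerate}
\item[($**$)] If $\xi(\alpha)=0$ and $\xi(y)\neq0$, then $\alpha$ is zero in the twisted $H_1$ of the exterior of $\tau_0$.
\end{enumerate}

Tie $m-k$ local trefoils in $\tau_0$, each with one maximum and one minimum. Pull the minima of $e_r$ of them straight down, so that $e_s-e_{s-1}$ come to lie in $Y_s$. Pull the maxima of $kn$ others up, $n$ into a small ball in each $T_i$. Inside each of these $k$ balls tie one more local trefoil. Since $m>e_r+kn+k$, at least one trefoil remains entirely in $Y_{r+1}$. The resulting arc has $m$ local trefoils and satisfies (A).

This arc lies over $A_0$, so $F$ is the boundary sum of $A'$ and a genus one surface. The latter has a homology basis consisting of the core $\alpha$ of $A_0$ and a curve $\beta$ over the band. By adding a multiple of $\alpha$ to $\beta$ and choosing the framing of $\tau$, we make the Seifert matrix $\left(\begin{smallmatrix}1&1\\0&-1\end{smallmatrix}\right)$. Write $\alpha_\pm,\beta_\pm$ for the copies in $F_\pm$, so that $\alpha_+$ is the curve called $\alpha$ above. Then $H_1(E)=H_1(A')\oplus\langle\alpha_-,\alpha_+\rangle$ and
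\[y=\alpha_--\alpha_+,\qquad\beta_-=\alpha_+-\alpha_-,\qquad\beta_+=2\alpha_+-\alpha_-.\]

Define $a_i\in\Z/3$ by $a_0=1$, $a_1=0$ and $a_{i+2}=-a_i$. Let $\xi_i\colon H_1(E^i)\to\Z/3$ vanish on $H_1(A')$, with $\xi_i(\alpha_-)=a_i$ and $\xi_i(\alpha_+)=a_{i+1}$. Then
\[\xi_i(\beta_+)=2a_{i+1}-a_i=a_{i+2}-a_{i+1}=\xi_{i+1}(\beta_-).\]
So the $\xi_i$ fit together and define a local system $\calL$ on $\widetilde X$. Observe that $\xi_i(y)\neq0$ and $\xi_i(\beta_-)\neq0$ for all $i$. For even $i$ we have $\xi_i(\alpha_+)=0$ and $\xi_i(\alpha_-)\neq0$.

\subsection{Braiding to obtain (C)}
Let $\Sigma$ be a level surface in a chamber, and fill the punctures made by $\tau$ to get $\widehat\Sigma$. A {\em braid} is a homeomorphism of $\Sigma$, fixed near $\bdry\Sigma$, whose extension to $\widehat\Sigma$ is isotopic to the identity rel boundary. Cutting along $\Sigma$ and regluing by a braid amounts to replacing $\tau$ by another framed arc. It leaves $\bdry E$ and the gluing $F_+\to F_-$ untouched, and it preserves (A).

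Suppose that disjoint curves $\gamma,\gamma'\subset\Sigma$ cobound an annulus punctured once by $\tau$. Then three Dehn twists along $\gamma$ together with three opposite twists along $\gamma'$ form a braid. Regluing by it is Dehn surgery on $\gamma\cup\gamma'$ along slopes that differ from the meridians by three longitudes. Hence each $\xi_i$ extends over the surgered manifold. If $\xi_i(\gamma')\neq0$, then the old and new solid tori at $\gamma'$ and their boundaries are acyclic. In that case {\em twisted homology may be computed as though only the twists along $\gamma$ had been made}. We make $2k$ such moves, all with $\xi_i(\gamma')\neq0$ for every $i$.

\smallskip
\noindent{\em Moves in the slabs.} For $s\leq r$, position $\sigma_s$ as a vertical arc with $k_s$ small zigzags, at levels that $\tau$ crosses. Take each zigzag to be the standard $2$-bridge picture of a twist knot with no twists. Let $\gamma$ be the level circle around its two antiparallel twisting strands, and let $\gamma'$ enclose one strand of $\tau$ as well. Then $\xi_i(\gamma')=\pm\xi_i(y)\neq0$.

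Three twists along $\gamma$ tie in $\sigma_s$ a twist knot with Alexander polynomial $3(t-1)^2\pm t$, to which ($*$) applies. The effect on $E$ is to attach the exterior of this knot, by a meridional annulus, along an annulus parallel to $\alpha_-$.

\smallskip
\noindent{\em Moves in the domes.} Take a level torus near the boundary of the dome. Let $\gamma$ be a curve on it of slope $\ell+\mu$, where $\ell$ is parallel to $\alpha_+$ and $\mu$ is the meridian of the solid torus. Choose $\gamma$ to miss the small ball that contains the strands of $\tau$. These strands cross the torus in both directions, so we can choose $\gamma'$ homologous to $\gamma-y=2\alpha_+-\alpha_-$. Then $\xi_i(\gamma')=2a_{i+1}-a_i\neq0$.

Three twists along $\gamma$ change the meridian of the solid torus to $\mu\pm3(\ell+\mu)$, which meets $\ell$ an even number of times. The effect on $E$ is to attach a solid torus $V$ along an annulus parallel to $\alpha_+$ that winds an even number of times around $V$. For even $i$ the local system is trivial on $V$. Since $\F$ has characteristic $2$, the curve $\alpha_+$ is then zero in $H_1(V)$.

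\begin{lemma}\label{lem:C}
After these moves, {\rm (C)} holds.
\end{lemma}

\begin{proof}
Ignore the twists along the curves $\gamma'$. Let $E_s$ denote the manifold in which only the moves above $A\times\{s\}$ have been made. It is obtained from the exterior of $\tau_0$ by attaching, along disjoint annuli, $m$ trefoil exteriors, $d_s$ twist knot exteriors and $k$ solid tori.

Apply the Mayer-Vietoris sequence. For any $i$, each trefoil exterior contributes to $H_2$ by ($*$). For even $i$, so does each twist knot exterior. For even $i$ each solid torus also contributes a class, because by ($**$) the core of its attaching annulus is null-homologous on both sides. Therefore
\begin{equation}\label{eq:count}
\begin{aligned}
&\dim H_2(E_s)\geq m &&\text{for odd }i,\\
&\dim H_2(E_s)\geq m+k+d_s\ \text{ and }\ [\alpha]=0\in H_1(E_s) &&\text{for even }i.
\end{aligned}
\end{equation}

Take $i=0$. Then $\dim H_2(E_s,\alpha)\geq m+k+1+d_s$. For $s=0$ this is \eqref{eq:loc1}. For $s\geq1$ we have $E_s=W_s\cup Z$, where $Z$ is a handlebody obtained from $P_s\times I$ by attaching $e_s$ two-handles. Since $\dim H_2(E_s,W_s)=e_s$, we get \eqref{eq:loc1}. Since $H_2(Z)=0$, the group $H_2(E_s,\alpha)$ injects into $H_2(E_s,Z\cup\alpha)=H_2(W_s,P_s\cup\alpha)$. This gives \eqref{eq:loc2}.

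It remains to prove \eqref{eq:global}. For even $i$, the local system is trivial on $F_+$ cut along $\alpha$. So $[\bdry F_+]$ is a multiple of $[\alpha]$, and the suture is zero in $H_1(E^i)$. Let $F^i=E^{i-1}\cap E^i$. The local system is non-trivial on $F^i$, so $H_2(F^i,\bdry F^i)=0$ and $[\bdry F^i]\neq0$ in $H_1(F^i)$.

For each odd $i$, the curves $\bdry F^i$ and $\bdry F^{i+1}$ are homologous in $E^i$. They are null-homologous in $E^{i-1}$ and $E^{i+1}$ respectively. Each odd $i$ thus contributes an independent element to the kernel of $\bigoplus H_1(F^i)\to\bigoplus H_1(E^i)$. Using \eqref{eq:count} with $s=0$, the Mayer-Vietoris sequence gives
\[\dim H_2(E^0\cup\dots\cup E^{2w})\geq(w+1)(m+2k)+wm+w\geq w(2m+2k+1).\qedhere\]
\end{proof}

\subsection{Braiding to obtain (B)}
Let $Y=Y^-\cup_\Sigma Y^+$ be a chamber split along its bridge surface. Every chamber has both a maximum and a minimum, so $\Sigma$ compresses to both sides. No component of $\bdry\Sigma$ bounds a disk in $Y^\pm$. Let $\calD^\pm$ be the set of essential curves in $\Sigma$ that bound disks in $Y^\pm$. Distances are measured in the graph of essential arcs and essential non-peripheral curves of $\Sigma$, which is quasi-isometric to the curve graph.

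The next lemma is a version of theorems of Hartshorn \cite{Hartshorn} and Bachman and Schleimer \cite{BS}. We include a proof since our surfaces may have arbitrary boundary in $\bdry Y$.

\begin{lemma}\label{lem:distance}
If $Y$ contains a connected incompressible surface $Q$ that is not boundary parallel, then $\operatorname{dist}(\calD^-,\calD^+)$ is bounded above in terms of $\chi(Q)$.
\end{lemma}

\begin{proof}
Each of $Y^\pm$ is a collar of its negative boundary with $1$-handles attached. Make these collars and handles thin, and sweep out the rest of $Y$ by copies $\Sigma_t$ of $\Sigma$, for $t\in[-1,1]$. Put $Q$ in general position, meeting the $1$-handles in cocores and with $\bdry Q$ vertical in $\bdry\Sigma\times[-1,1]$. For regular $t$, let $V_t$ be the set of vertices represented by components of $Q\cap\Sigma_t$.

Each $V_t$ is non-empty. Otherwise $Q$ misses a spine of $\Sigma_t$. The exterior of that spine is a collar of $\bdry Y$ with $1$-handles attached. We could isotope $Q$ off these handles, and it would be boundary parallel.

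The sets $V_{\pm1}$ lie within distance one of $\calD^\pm$, and vertices on the two sides of a critical value can be made disjoint. Call a regular value $t$ {\em neutral} if no vertex of $V_t$ is within distance one of $\calD^-\cup\calD^+$. We may assume that $\operatorname{dist}(\calD^-,\calD^+)$ is large. Then there are regular values $t_0\leq t_1$ such that all regular values in $[t_0,t_1]$ are neutral, while $V_{t_0}$ and $V_{t_1}$ come within distance two of $\calD^-$ and $\calD^+$ respectively. The sets $V_t$ for $t\in[t_0,t_1]$ span a connected subgraph. So it suffices to bound the number of its vertices outside $V_{t_0}\cup V_{t_1}$.

We claim that for neutral $t$, a component of $Q\cap\Sigma_t$ that cuts a disk off $Q$ also cuts a disk off $\Sigma_t$. If not, take a counterexample $\delta$ whose disk $D\subset Q$ is minimal. Surgering $D$ along disks in $\Sigma_t$, we may assume that $D\cap\Sigma_t=\delta$. If $\delta$ is a circle, then it lies in $\calD^-\cup\calD^+$. If $\delta$ is an arc, then surgery along outermost arcs of $D$ produces a compressing disk for $\Sigma_t$ disjoint from $D$. Either case contradicts neutrality.

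So the vertices in question are represented by disjoint essential curves and arcs in $Q$. Suppose that two of them, $\delta$ and $\delta'$, cobound an annulus or rectangle in $Q$. Follow it from $\delta$ until reaching $\delta'$ or a component of $Q\cap(\Sigma_{t_0}\cup\Sigma_{t_1})$ that is essential in $Q$. All other intersections of this stretch with $\Sigma_{t_0}\cup\Sigma_{t_1}$ cut disks off $Q$. By the claim, these disks may be replaced with disks in $\Sigma_{t_0}\cup\Sigma_{t_1}$. This yields a proper homotopy in $\Sigma\times[t_0,t_1]$. Hence $\delta$ represents either the same vertex as $\delta'$ or a vertex of $V_{t_0}\cup V_{t_1}$.

Distinct vertices outside $V_{t_0}\cup V_{t_1}$ are therefore non-parallel in $Q$, and their number is bounded in terms of $\chi(Q)$.
\end{proof}

We raise the distance by the argument of Kobayashi and Luo used in \cite{Hempel}; see \cite{BTY} for high distance bridge surfaces in general. We refer to \cite{Ivanov} for the action of mapping classes on the space $\mathcal{PML}(\Sigma)$ of projective measured laminations.

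\begin{lemma}\label{lem:high}
There are braids $\phi_\pm$ of $\Sigma$ with $\operatorname{dist}(\phi_-^N\calD^-,\phi_+^N\calD^+)\to\infty$ as $N\to\infty$.
\end{lemma}

\begin{proof}
We first find non-empty open sets $U^\pm\subset\mathcal{PML}(\Sigma)$ disjoint from $\calD^\pm$. Each component of the negative boundary of $Y^\pm$ has an even number of boundary curves. Capping off the non-annular components, we enlarge $Y^\pm$ to the exterior $H$ of trivial arcs in a handlebody.

Choose disks in $H$ whose boundaries cut $\Sigma$ into pairs of pants, each containing zero or two components of $\bdry\Sigma$. Let $U^\pm$ consist of the laminations whose intersection numbers with these curves are positive and satisfy the strict triangle inequalities in all pants of the first kind. Suppose a curve in $U^\pm$ bounded a disk in $H$. An outermost arc of that disk would give an essential arc of the curve, in one pair of pants, with both ends on the same boundary component. The triangle inequalities exclude pants of the first kind. In pants of the second kind we would obtain a disk bounded by a component of $\bdry\Sigma$, which is impossible.

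The braids determine a normal subgroup of the pure mapping class group of $\Sigma$. It contains pseudo-Anosov elements, obtained by pushing a puncture around a filling loop \cite{Kra}. By minimality of the action, their repelling laminations are dense in $\mathcal{PML}(\Sigma)$. Choose pseudo-Anosov braids $\phi_\pm$ with distinct repelling laminations, lying in $U^\pm$. Their attracting laminations $\lambda_\pm$ are then distinct as well, and $\phi_\pm^N\calD^\pm$ converges uniformly to $\lambda_\pm$.

If the distances stayed bounded along a subsequence, we could pass to limits of paths of a fixed length. This would join $\lambda_-$ to $\lambda_+$ by a chain of laminations in which consecutive terms have intersection number zero. As $\lambda_-$ is filling and uniquely ergodic, all terms would equal $\lambda_-$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
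Start from the arc of Lemma~\ref{lem:C}. Regluing a chamber by a braid $\phi$ is the same as removing a handlebody $H\cong\Sigma\times I$ from its interior and replacing it by a homeomorphism $\bar\phi$ of $\bdry H$. There are finitely many one-dimensional local systems over $\F$ on $\bdry H$, and each has finite homology. So some power of $\bar\phi$ lifts to an automorphism of each of them that acts trivially on homology. After regluing by such a power, $\calL$ still extends, and the Mayer-Vietoris sequences along the lifts of $\bdry H$ are unchanged. Hence (C) persists.

In each chamber reglue by $\phi_-^{-N}\phi_+^N$, with $N$ large and sufficiently divisible. Then (A) and (C) still hold, and (B) holds by Lemmas~\ref{lem:distance} and~\ref{lem:high}.
\end{proof}

\section{Compressions, and knots of Morse-Novikov number two}

We need a form of Baker's result on incompressible Seifert surfaces \cite{Baker} that keeps track of genus.

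\begin{lemma}\label{lem:compress}
If a Seifert surface $G$ is compressible, then there is a Seifert surface $G'$ of smaller genus with $h(G')\leq h(G)$.
\end{lemma}

\begin{proof}
Take a Heegaard splitting of $M_G$ realizing $h(G)$. By Casson and Gordon's form of Haken's Lemma \cite[Lemma 1.1]{CG}, some compressing disk $D$ for $G_-\cup G_+$ meets the Heegaard surface in one circle and misses complete disk systems of both compression bodies. By symmetry assume $\bdry D\subset G_-$.

Let $M^*$ be $M_G$ cut along $D$, and let $S$ be $G$ compressed along $D$. The lower compression body becomes $S\times I$ with the same $1$-handles attached. The upper one is cut along a disk, so it is still built with $2$- and $3$-handles. Thus $c(M^*,S)\leq\frac12h(G)$.

Let $G'$ be the component of $S$ that has boundary. If $S=G'$, then $M_{G'}$ is $M^*$ with a $2$-handle attached. Otherwise $S=G'\sqcup C$ with $C$ closed. Since $C$ separates $S^3$, we have $M^*=M_0\sqcup V$ with $\bdry V=C$. Then $M_{G'}$ is obtained from $M_0$ by attaching a $2$-handle and then attaching $V$ along all of $C$. In both cases (c1) gives $c(M_{G'},G'_-)\leq c(M^*,S)$.
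\end{proof}

In particular, whenever $\MN_{j+1}<\MN_j$, every Seifert surface realizing $\MN_{j+1}$ is incompressible. This answers Problem 5.4 of \cite{BMG}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the knot $K$ given by Theorem~\ref{thm:exist} and apply Theorem~\ref{thm:conditional}. It is hyperbolic, non-fibered and of genus $g$. Part (1) and the monotonicity of $\MN_j$ \cite[Lemma 4.5]{BMG} give $\MN_j(K)\leq h_j$ for all $j\geq g$. For $j\geq n$ the reverse inequality is part (2). For $j<n$, Lemma~\ref{lem:compress} replaces any genus $j$ Seifert surface by an incompressible one of genus $j'\leq j$ and no greater handle number. By part (4), that handle number is at least $h_{j'}\geq h_j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take $h_n$ large. For the first statement let $h_j=h_n+2d$ for $g\leq j<n$. For the second let $g=1$ and $h_j=h_n+2(n-j)$ for $j<n$.
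\end{proof}

The proof of Theorem~\ref{thm:two} is in the spirit of Herrmann's characterization of tautness by $\ell^2$-Betti numbers \cite{Herrmann}.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $G$ be incompressible with $h(G)=2$, and put $\pi=\pi_1(M_G)$. The relative chain complex of $(M_G,G_-)$ over $\Z[\pi]$ has one generator in each of degrees $1$ and $2$. Its differential is thus a single element $x\in\Z[\pi]$. The universal cover of $M_G$ is contractible, and so is each component of the preimage of $G_-$. Hence $H_2(M_G,G_-;\Z[\pi])=0$ and $x\neq0$.

The group $\pi$ is a subgroup of a knot group, so it is locally indicable \cite{HS}. By \cite{JL}, the ring $\Z[\pi]$ therefore embeds in a division ring $\mathbb D$. There $x$ is invertible, so $H_2(M_G,G_-;\mathbb D)=0$.

Suppose that $G$ does not have minimal genus. By Scharlemann and Thompson \cite{ST}, there is a Seifert surface $G'$ of smaller genus disjoint from $G$. Let $N\subset M_G$ be the region between $G_-$ and $G'$. Then $\chi(N,G_-)=g(G)-g(G')>0$, so $H_2(N,G_-;\mathbb D)\neq0$. This group injects into $H_2(M_G,G_-;\mathbb D)$ because $H_3(M_G,N;\mathbb D)=0$, a contradiction.

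Finally, if $\MN(K)=2$, then Lemma~\ref{lem:compress} provides an incompressible Seifert surface of handle number $2$.
\end{proof}

\begin{cor}
The Whitehead doubles of \cite[Corollary 3.2]{BMG} have $\MN=4$ and $g_\MN=2$.
\end{cor}

\begin{proof}
They have genus one, $\MN_1=6$ and $2\leq\MN\leq\MN_2\leq4$. Theorem~\ref{thm:two} rules out $\MN=2$.
\end{proof}

\section{Problems}

Theorem~\ref{thm:main} determines which functions $j\mapsto\MN_j-\MN$ occur for non-fibered knots, and Theorem~\ref{thm:two} shows that only the zero function occurs when $\MN=2$. We have not determined how small $\MN$ can be for a given non-zero function.

\begin{prob}
Given $g$ and a non-increasing, eventually zero sequence of even integers, find the least Morse-Novikov number of a genus $g$ knot for which this sequence is $\MN_j-\MN$.
\end{prob}

In our examples the Morse-Novikov number grows with both the location and the size of the drops. We do not know whether this is forced.

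\begin{prob}
Are $g_\MN(K)$ and $\MN_{g(K)}(K)$ bounded above in terms of $g(K)$ and $\MN(K)$? In particular, are they bounded for genus one knots with $\MN=4$?
\end{prob}

\begin{thebibliography}{EGMR26}

\bibitem[BS05]{BS}
D. Bachman and S. Schleimer. Distance and bridge position. {\em Pacific J. Math.}, 219:221--235, 2005.

\bibitem[Bak21]{Baker}
K. L. Baker. The Morse-Novikov number of knots under connected sum and cabling. {\em J. Topol.}, 14:1351--1368, 2021.

\bibitem[BMG24]{BMG}
K. L. Baker and F. Manjarrez-Guti\'errez. Handle number is not always realized by a minimal genus Seifert surface. arXiv:2411.05177, 2024.

\bibitem[BTY12]{BTY}
R. Blair, M. Tomova, and M. Yoshizawa. High distance bridge surfaces. arXiv:1203.4294, 2012.

\bibitem[CG87]{CG}
A. J. Casson and C. McA. Gordon. Reducing Heegaard splittings. {\em Topology Appl.}, 27:275--283, 1987.

\bibitem[EGMR26]{EGMR}
M. Eudave-Mu\~noz, A. Guzm\'an-Trist\'an, F. Manjarrez-Guti\'errez, and E. Ram\'irez-Losada. Circular decompositions for hyperbolic genus one knots. arXiv:2611.23668, 2026.

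\bibitem[God93]{Goda}
H. Goda. On handle number of Seifert surfaces in $S^3$. {\em Osaka J. Math.}, 30:63--80, 1993.

\bibitem[GP05]{GP}
H. Goda and A. V. Pajitnov. Twisted Novikov homology and circle-valued Morse theory for knots and links. {\em Osaka J. Math.}, 42:557--572, 2005.

\bibitem[Har02]{Hartshorn}
K. Hartshorn. Heegaard splittings of Haken manifolds have bounded distance. {\em Pacific J. Math.}, 204:61--75, 2002.

\bibitem[Hem01]{Hempel}
J. Hempel. 3-manifolds as viewed from the curve complex. {\em Topology}, 40:631--657, 2001.

\bibitem[Her18]{Herrmann}
G. Herrmann. Sutured manifolds and $\ell^2$-Betti numbers. arXiv:1804.09519, 2018.

\bibitem[HS85]{HS}
J. Howie and H. Short. The band-sum problem. {\em J. London Math. Soc. (2)}, 31:571--576, 1985.

\bibitem[Iva92]{Ivanov}
N. V. Ivanov. {\em Subgroups of Teichm\"uller modular groups}. Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

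\bibitem[JL20]{JL}
A. Jaikin-Zapirain and D. L\'opez-\'Alvarez. The strong Atiyah and L\"uck approximation conjectures for one-relator groups. {\em Math. Ann.}, 376:1741--1793, 2020.

\bibitem[Kob94]{Kobayashi}
T. Kobayashi. A construction of arbitrarily high degeneration of tunnel numbers of knots under connected sum. {\em J. Knot Theory Ramifications}, 3:179--186, 1994.

\bibitem[Kra81]{Kra}
I. Kra. On the Nielsen-Thurston-Bers type of some self-maps of Riemann surfaces. {\em Acta Math.}, 146:231--270, 1981.

\bibitem[Mor95]{Morimoto}
K. Morimoto. There are knots whose tunnel numbers go down under connected sum. {\em Proc. Amer. Math. Soc.}, 123:3527--3532, 1995.

\bibitem[ST88]{ST}
M. Scharlemann and A. Thompson. Finding disjoint Seifert surfaces. {\em Bull. London Math. Soc.}, 20:61--64, 1988.

\bibitem[Thu82]{Thurston}
W. P. Thurston. Three-dimensional manifolds, Kleinian groups and hyperbolic geometry. {\em Bull. Amer. Math. Soc.}, 6:357--381, 1982.

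\bibitem[Wal68]{Waldhausen}
F. Waldhausen. On irreducible 3-manifolds which are sufficiently large. {\em Ann. of Math. (2)}, 87:56--88, 1968.

\end{thebibliography}

\end{document}
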